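\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hkn}{H_k^\ast(N)}
\newcommand{\gep}{\epsilon}
\newcommand{\glf}{\lambda_f}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

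\begin{document}

\title[All lower order terms in $1$-level densities]{All lower order terms in the $1$-level density for newforms of arbitrary level and prescribed signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller expanded the arithmetic part of the $1$-level density of a family of newforms up to an error $O(\log^{-3}R)$, and evaluated the expansion in prime level for support in $(-4/3,4/3)$. We carry the expansion to every order. We then evaluate the density, with a power saving, for newforms of an arbitrary level $N$, and for the subfamilies with a given root number or given Atkin--Lehner signs. We use the Riemann Hypothesis for Dirichlet $L$-functions, a proof of which was recently announced. With no hypothesis on any $L$-function of higher degree, we reach support $(-2,2)$ with harmonic weights and $(-9/5,9/5)$ with equal weights. The tools are a Petersson formula for newforms twisted by Atkin--Lehner signs, valid at every level, and a sixth moment bound for the tail of $L(1,\Ad f)$.
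\end{abstract}

\maketitle

\section{Introduction}

According to Katz and Sarnak \cite{KS}, the limiting distribution of the low-lying zeros in a family of $L$-functions depends only on a symmetry type. The arithmetic of the family shows up in the lower order terms. We determine all of these terms for newforms of fixed weight and large level.

Fix an even $k\ge2$, and let $\hkn$ be the set of normalized newforms of weight $k$, level $N$ and trivial character. We write $\glf(n)$ for the normalized Hecke eigenvalues and $\alpha_f(p),\beta_f(p)$ for the Satake parameters. For $p\mid N$ let $w_p(f)=\pm1$ be the Atkin--Lehner sign. Then $\glf(p)=-w_p(f)/\sqrt p$ if $p\,\|\,N$, and $\glf(p)=0$ if $p^2\mid N$. By $Q\,\|\,N$ we mean that $Q\mid N$ and $(Q,N/Q)=1$, and we put $w_Q=\prod_{p\mid Q}w_p$. The root number of $f$ is $i^kw_N(f)$, and $H_k^\pm(N)$ is the set of forms with root number $\pm1$.

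Let $\phi$ be an even Schwartz function with $\hphi$ supported in $[-\sigma,\sigma]$. Let $\F$ be a finite family of newforms with non-negative weights, and let $\langle\,\cdot\,\rangle_\F$ be the weighted average. For a scaling parameter $R\ge2$ put
\begin{equation}\label{eq:S}
S(\F)=-\frac{2\langle\PP_f\rangle_\F}{\log R},\qquad
\PP_f=\sum_p\sum_{m\ge1}\frac{(\alpha_f(p)^m+\beta_f(p)^m)\log p}{p^{m/2}}\,\hphi\Big(\frac{m\log p}{\log R}\Big).
\end{equation}
When $\F\subset\hkn$ we always take $R=N$. If $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,f)$, the explicit formula \cite[\S4]{ILS} gives the $1$-level density as
\begin{equation}\label{eq:D1}
\Big\langle\sum_\gamma\phi\Big(\frac{\gamma\log N}{2\pi}\Big)\Big\rangle_\F
=\hphi(0)+\frac2{\log N}\int_{\mathbb R}\Big(\psi\Big(\frac k2+\frac{2\pi ix}{\log N}\Big)-\log2\pi\Big)\phi(x)\,dx+S(\F),
\end{equation}
where $\psi=\Gamma'/\Gamma$. So the problem is to evaluate $S(\F)$.

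Miller \cite[Theorem 1.1]{Mi1} expressed $S(\F)$ through the moments of $\glf(p)$, with error $O(\log^{-3}R)$. He evaluated the result for prime level, harmonic weights and $\sigma<4/3$. In the same range, Amit et al.\ \cite{Am} reached $O(\log^{-5}R)$ for levels with a fixed shape of factorization.

More is known under the Generalized Riemann Hypothesis (GRH). Iwaniec, Luo and Sarnak \cite{ILS} found the main term for $H_k^\pm(N)$ with $N$ square-free and $\sigma<2$. To treat equal weights they assume GRH for cusp forms and their symmetric squares, as well as for Dirichlet $L$-functions. For prime $N$, Miller \cite{Mi2} and Miller and Montague \cite{MM} showed agreement with the Ratios Conjecture \cite{CFZ} up to a power saving. Barrett et al.\ \cite{BBDDM} obtained the main term at every level, but did not split by sign. The usual way to split uses the formula $i^k\mu(N)\glf(N)\sqrt N$ for the root number, which requires $N$ to be square-free. For this reason the recent results on average over the level in \cite{CLM} are also limited to square-free levels. Results without GRH, for prime level and harmonic weights, are in \cite{DFS2,CDFMS}.

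Our first result is elementary, and removes the limit on precision in Miller's theorem. Put
\[
A_r(p)=\langle\one_{p\nmid N_f}\glf(p)^r\rangle_\F,\qquad A_r'(p)=\langle\one_{p\mid N_f}\glf(p)^r\rangle_\F,
\]
where $N_f$ is the level of $f$. Let $\vartheta=x\,d/dx$, and let $\rho_r(x)$ be $x^r(1-x^2)/(1+x^2)^{r+1}$ minus its Taylor polynomial of degree $2$ at $0$.

\begin{thm}[Expansion for $S(\F)$ to every order]\label{thm:general}
For every $J\ge1$, uniformly in $\F$,
\begin{align*}
S(\F)={}&-2\sum_p\sum_{m\ge1}\frac{A_m'(p)\log p}{p^{m/2}\log R}\,\hphi\Big(\frac{m\log p}{\log R}\Big)\\
&-2\sum_p\frac{\log p}{\log R}\Big[\frac{A_1(p)}{\sqrt p}\,\hphi\Big(\frac{\log p}{\log R}\Big)+\frac{A_2(p)-2A_0(p)}p\,\hphi\Big(\frac{2\log p}{\log R}\Big)\Big]\\
&-2\sum_{j=0}^{J-1}\frac{\hphi^{(2j)}(0)}{(2j)!}\sum_p\Big(\frac{\log p}{\log R}\Big)^{2j+1}\sum_{r\ge0}A_r(p)\,(\vartheta^{2j}\rho_r)(p^{-1/2})+O_{J,\phi}\Big(\frac1{\log^{2J+1}R}\Big).
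\end{align*}
\end{thm}

The case $J=1$ is \cite[Theorem 1.1]{Mi1}. The difficulty in applying such a formula lies in the term $A_1(p)$, and most of this paper is about that term.

We consider the families $\hkn$, $H_k^\pm(N)$ and
\[
H_k^\bw(N)=\{f\in\hkn:\ w_p(f)=w_p\text{ for all }p\mid N\}.
\]
Here $\bw=(w_p)_{p\mid N}$ is any vector of signs, with $w_2=-1$ if $4\,\|\,N$. Put $\eta=0$ for $\hkn$, and otherwise let $\eta$ be the common root number. We use either \emph{harmonic} weights, proportional to $1/\langle f,f\rangle$, or \emph{equal} weights. For $0<\Re s<1/2$ define
\[
\XX(s)=\Big(\frac{4\pi^2}N\Big)^s\frac{\Gamma(k/2-s)}{\Gamma(k/2+s)},\qquad\DD(s)=\sum_p\DD_p(s),\qquad\BB(s)=\prod_p\BB_p(s),
\]
with the following local factors.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{l|c|c}
&\DD_p(s)&\BB_p(s)\\ \hline
p\nmid N,\text{ harmonic weights}&\dfrac{\log p}{p^{1+2s}}&1+\dfrac{p^{-2s}}{p-1}\\
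p\nmid N,\text{ equal weights}&\dfrac{(p-1)\log p}{p^{2+2s}-1}&\dfrac{1-p^{-2}}{1-p^{2s-2}}+\dfrac{p^{-2s}}{p-1}\\
p\,\|\,N,\ \F=H_k^\bw(N)&\dfrac{w_p\log p}{p^{1+s}+w_p}&\dfrac p{p-1}\cdot\dfrac{1+w_pp^{-1-s}}{1+w_pp^{-1+s}}\\
p\,\|\,N,\ \F=\hkn\text{ or }H_k^\pm(N)&-\dfrac{\log p}{p^{2+2s}-1}&\dfrac p{p-1}\cdot\dfrac{1-p^{-2}}{1-p^{2s-2}}\\
p^2\mid N&0&\dfrac p{p-1}
\end{array}
\]

Let DRH be the statement that no Dirichlet $L$-function vanishes in $\Re s>1/2$. A proof of DRH, with a Lean formalization, was announced in November 2026 by Alp\"oge with Claude \cite{Al}, and is written out in \cite{Liu}. As that work is very recent and we have not checked it, we display DRH as a hypothesis. Granting it, parts (i) and (ii) of our main theorem are unconditional.

\begin{thm}[Evaluation of $S(\F)$ at every level]\label{thm:main}
Let $1\le\sigma<2$, let $N$ be any sufficiently large integer, and let $\F$ be $\hkn$, $H_k^\pm(N)$ or $H_k^\bw(N)$. Write
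\begin{equation}\label{eq:main}
S(\F)=\frac1{\pi i}\int_{(1/4)}\big(\DD(s)-\eta\,\XX(s)\BB(s)\big)\,\phi\Big(\frac{s\log N}{2\pi i}\Big)\,ds+\mathcal E.
\end{equation}
Under DRH the following hold, for some $\delta=\delta(\sigma)>0$.
\begin{enumerate}
\item[(i)] With harmonic weights, $\mathcal E\ll N^{\sigma/2-1+\gep}$.
\item[(ii)] With equal weights, $\mathcal E\ll N^{-\delta}$ if $\sigma<9/5$.
\item[(iii)] With equal weights, $\mathcal E\ll N^{-\delta}$ for every $\sigma<2$ if the $L(s,f)$ with $f\in\hkn$ also satisfy the Riemann Hypothesis.
\end{enumerate}
Without DRH, $\mathcal E\ll N^{11\sigma/20-1+\gep}$ for $\F=\hkn$ with harmonic weights. This is a power saving for $\sigma<20/11$. The implied constants depend only on $k,\phi,\sigma$ and $\gep$.
\end{thm}

\begin{cor}\label{cor:exp}
Near $s=0$ there are expansions
\[
\DD(s)=\frac1{2s}+\sum_{j\ge0}d_js^j,\qquad N^s\XX(s)\BB(s)=\frac1{2s}+\sum_{j\ge0}b_js^j,
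\]
and $b_0=\log2\pi-\psi(k/2)-d_0$. Whenever Theorem \ref{thm:main} gives a power saving, we have for every $J$
\[
S(\F)=\frac{\phi(0)}2-\eta\int_1^\infty\hphi(u)\,du+2\sum_{j=0}^{J-1}(-1)^j\,\frac{d_j\hphi^{(j)}(0)-\eta\,b_j\hphi^{(j)}(1)}{\log^{j+1}N}+O_J\big((\log N)^{-J-1+\gep}\big).
\]
\end{cor}

The first coefficient already separates the families. Let $\gamma_{\rm PNT}\approx-1.33258$ be the constant term of $\sum_pp^{-1-2s}\log p$ at $s=0$, as in \cite{Mi1}.

\begin{itemize}
\item \textbf{The level.} For $\hkn$ with harmonic weights,
\[
d_0=\gamma_{\rm PNT}-\sum_{p\mid N}\frac{\log p}p-\sum_{p\|N}\frac{\log p}{p^2-1}.
\]
This agrees with \cite{Mi1,Am} for the levels treated there.
\item \textbf{The weights.} Passing to equal weights lowers $d_0$ by $\sum_{p\nmid N}(\log p)/(p^2+p)$.
\item \textbf{The local signs.} Prescribing the sign at $p\,\|\,N$ replaces the summand $-(\log p)/(p^2-1)$ by $w_p(\log p)/(p+w_p)$.
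\item \textbf{The root number.} The term of order $1/\log N$ in \eqref{eq:D1} is
\[
-2b_0\big(\hphi(0)+\eta\,\hphi(1)\big)/\log N.
\]
So the independence of the sign stated in \cite{Mi1} is valid only for $\sigma\le1$. Such transition terms appear for prime level in \cite{MM}, and in the weight aspect in \cite{DFS1}.
\end{itemize}

\begin{rek}
One would like (ii) for all $\sigma<2$. We have not been able to prove this, and for $9/5\le\sigma<2$ we need the extra hypothesis in (iii). We prove nothing for $\sigma\ge2$.
\end{rek}

\begin{rek}
Several ingredients are borrowed. The passage from Kloosterman sums to Dirichlet characters is from \cite{ILS}. Petersson formulas for newforms without signs are in \cite{ILS,Ro,BBDDM,Ne}, and one with the root number at cubic level is in \cite{PQ}. Truncating $L(1,\Ad f)$ to remove harmonic weights is the method of Kowalski and Michel \cite{KM}, and our large sieve for $\Ad f$ follows Duke and Kowalski \cite{DK}. Heath-Brown's identity \cite{HB} is combined with second and fourth moments of Dirichlet polynomials in \cite{CK,CDFMS}. The main new steps are Lemmas \ref{lem:pet}, \ref{lem:holder} and \ref{lem:sixth}.
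\end{rek}

In \S\ref{sec:explicit} we prove Theorem \ref{thm:general} and deduce Corollary \ref{cor:exp} from Theorem \ref{thm:main}. Harmonic weights are treated in \S\ref{sec:newforms} and equal weights in \S\ref{sec:equal}. The bound without DRH is proved in Appendix \ref{app}. Throughout, $\gep>0$ is arbitrarily small and may change from line to line.

\section{Explicit Formulas}\label{sec:explicit}

\subsection{The expansion in moments}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The first two lines of the formula are exactly the terms of \eqref{eq:S} with $p\mid N_f$ or $m\le2$. In the other terms we insert
\[
\hphi(u)=\sum_{j<J}\hphi^{(2j)}(0)\frac{u^{2j}}{(2j)!}+O(u^{2J}),
\]
which holds for all real $u$. The error is acceptable, since $\sum_p\sum_{m\ge3}m^{2J}p^{-m/2}\log^{2J+1}p$ converges. If $\alpha\beta=1$ and $\alpha+\beta=\lambda\in[-2,2]$, then
\[
1+\sum_{m\ge1}(\alpha^m+\beta^m)x^m=\frac{1-x^2}{1-\lambda x+x^2}=\sum_{r\ge0}\lambda^r\frac{x^r(1-x^2)}{(1+x^2)^{r+1}}.
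\]
Hence $\sum_{m\ge3}(\alpha^m+\beta^m)x^m=\sum_r\lambda^r\rho_r(x)$. Both series converge uniformly in a complex neighborhood of $x=p^{-1/2}$, because $2\sqrt p/(p+1)<1$. We may therefore apply $\vartheta^{2j}$ term by term, which multiplies $x^m$ by $m^{2j}$. Averaging over $\F$ gives the third line.
\end{proof}

\subsection{The prime sum at level $N$}

From now on $R=N$. Put
\[
P=N^\sigma,\qquad g(x)=\hphi\Big(\frac{\log x}{\log N}\Big),\qquad\tg(s)=\int_0^\infty g(x)x^{s-1}dx=(\log N)\,\phi\Big(\frac{s\log N}{2\pi i}\Big).
\]
Integration by parts gives $\tg(s)\ll_AP^{|\Re s|}(1+|s|)^{-A}\log N$ in vertical strips. For $p\nmid N$ and $m\ge2$ we have $\alpha_f(p)^m+\beta_f(p)^m=\glf(p^m)-\glf(p^{m-2})$. Therefore
\begin{equation}\label{eq:three}
\PP_f=\sum_{(n,N)=1}\frac{\Lambda(n)\glf(n)}{\sqrt n}g(n)-\sum_{\substack{p\nmid N\\j\ge0}}\frac{\glf(p^j)\log p}{p^{1+j/2}}g(p^{j+2})+\sum_{\substack{p\|N\\m\ge1}}\frac{(-w_p(f))^m\log p}{p^m}g(p^m).
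\end{equation}

\subsection{The expansion in powers of $1/\log N$}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
The functions $\DD(s)+\frac{\zeta'}\zeta(1+2s)$ and $\BB(s)/\zeta(1+2s)$ are given in $|\Re s|<1/4$ by an absolutely convergent sum and product. In each row of the table,
\[
\BB_p(0)=\frac p{p-1},\qquad\frac{\BB_p'}{\BB_p}(0)=-2\DD_p(0).
\]
This gives the two Laurent expansions and the formula for $b_0$.

For $|\Re s|\le1/\log\log N$ the same two functions are $\ll(\log\log N)^{O(1)}$, as one sees by splitting the primes $p\mid N$ at $\log N$. Now use Cauchy's estimate and the classical bounds for $\zeta$ near the line $\Re s=1$. It follows that on the imaginary axis the $J$th derivatives of $\DD(s)-1/2s$ and $N^s\XX(s)\BB(s)-1/2s$ are $\ll(\log N)^\gep(1+|s|)^{O(1)}$.

In \eqref{eq:main}, separate the terms $1/2s$, move the rest to $\Re s=0$, and apply Taylor's theorem. For $a\in\{0,1\}$ we have
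\[
\frac1{\pi i}\int_{(1/4)}\phi\Big(\frac{s\log N}{2\pi i}\Big)N^{-as}s^j\,ds=
\begin{cases}2\int_a^\infty\hphi(u)\,du&\text{if }j=-1,\\2(-1)^j\hphi^{(j)}(a)/\log^{j+1}N&\text{if }j\ge0.\end{cases}
\]
The Taylor remainder contributes $O((\log N)^{-J-1+\gep})$.
\end{proof}

\section{Families of cuspidal newforms}\label{sec:newforms}

\subsection{Weights}

Let $\nu(M)=M\prod_{p\mid M}(1+1/p)$. We divide the Petersson inner product on $\Gamma_0(M)$ by $\nu(M)$, so that it does not depend on $M$. By the Rankin--Selberg method,
\begin{equation}\label{eq:RS}
\langle F,G\rangle=c_k\operatorname*{Res}_{s=1}\sum_na_F(n)\overline{a_G(n)}\,n^{1-k-s},
\end{equation}
where $a_F(n)$ is the $n$th Fourier coefficient and $c_k$ depends only on $k$. For a newform put $\omega_f=\Gamma(k-1)(4\pi)^{1-k}/\langle f,f\rangle$. For $f\in\hkn$ let
\[
\mathcal Z_f(s)=\sum_{(\ell,N)=1}\frac{\glf(\ell^2)}{\ell^s}=\frac{L^{(N)}(s,\Ad f)}{\zeta^{(N)}(2s)},\qquad Z_f=\mathcal Z_f(1).
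\]
The superscript $(N)$ removes the Euler factors at $p\mid N$. For such $p$ the number $\glf(p)^2$ depends only on $N$. So \eqref{eq:RS} shows that
\begin{equation}\label{eq:const}
\omega_fZ_f\ \text{ is the same for all }f\in\hkn.
\end{equation}
By \cite{Iw,HL}, both $\omega_f$ and $Z_f$ are $\ll N^\gep$ and $\gg N^{-\gep}$.

Fix a smooth $U:[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $L\ge1$ put
\[
Z_f(L)=\sum_\ell x_\ell\glf(\ell^2),\qquad x_\ell=\one_{(\ell,N)=1}\frac{U(\ell/L)}\ell.
\]
The weights $\omega_fZ_f(L)$ are the harmonic weights when $L=1$, and they approach equal weights as $L$ grows.

\subsection{A Petersson formula with signs}

Let $Q\,\|\,M$, and let $W_Q$ be the Atkin--Lehner involution on the space $S_k(M)$ of all cusp forms of level $M$. With $F$ running over an orthonormal basis, put
\[
\Delta_{M,Q}(m,n)=\frac{\Gamma(k-1)}{(4\pi\sqrt{mn})^{k-1}}\sum_F\overline{a_F(m)}\,a_{F|W_Q}(n).
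\]
The coset $\Gamma_0(M)W_Q$ consists of the matrices $Q^{-1/2}\left(\begin{smallmatrix}Qa&b\\Qc&Qd\end{smallmatrix}\right)$ with $(M/Q)\mid c$ and $Qad-bc=1$. So Petersson's formula for the cusps $\infty$ and $W_Q\infty$ (see \cite{DI,KY}) reads
\begin{equation}\label{eq:pet}
\frac{\Delta_{M,Q}(m,n)}{\nu(M)}=\one_{Q=1}\one_{m=n}+2\pi i^k\sum_{\substack{(M/Q)\mid c\\(c,Q)=1}}\frac{S(\overline Qm,n;c)}{c\sqrt Q}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{c\sqrt Q}\Big).
\end{equation}

Let $Q_0\,\|\,N$ and $z_p=(1-p^{-2})^{-1}$. To each $p^v\,\|\,N$ we attach a formal combination of triples.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c}
&p\nmid Q_0&p\mid Q_0\\ \hline
v=1&[p,1,1]-\frac{p+1}p\sum\limits_{j\ge0\text{ even}}p^{-j/2}[1,1,p^j]&[p,p,1]+\frac{p+1}p\sum\limits_{j\ge1\text{ odd}}p^{-j/2}[1,1,p^j]\\
v=2&[p^2,1,1]-z_p[p,1,1]&[p^2,p^2,1]-\frac{z_p}p[p,1,1]\\
v\ge3&[p^v,1,1]-[p^{v-1},1,1]&[p^v,p^v,1]
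\end{array}
\]
Multiply these over $p\mid N$, with triples multiplied coordinate by coordinate, and write the result as $\sum\xi(M,Q,h)[M,Q,h]$. Only $O(N^\gep)$ pairs $(M,Q)$ occur. Also $h\mid N^\infty$, and
\begin{equation}\label{eq:xi}
\xi(M,Q,h)\ll N^\gep h^{-1/2},\qquad\sum_{h\mid N^\infty}h^{-\gep}\ll N^\gep.
\end{equation}

\begin{lem}\label{lem:pet}
For $(mn,N)=1$,
\[
\sum_{f\in\hkn}\omega_fw_{Q_0}(f)\glf(m)\glf(n)=\sum_{M,Q,h}\xi(M,Q,h)\,\Delta_{M,Q}(mh,n).
\]
\end{lem}

\begin{proof}
By \cite{AL}, $S_k(M)$ is an orthogonal sum over the newforms $f$ with $N_f\mid M$. The summand for $f$ has the basis $f_d(z)=d^{k/2}f(dz)$, $d\mid M/N_f$. Fix $p$, let $v$ and $e$ be its exponents in $M$ and $N_f$, and put $w_p(f)=1$ if $e=0$. If $p$ has exponent $i$ in $d$, then $f_d|W_{p^v}=w_p(f)f_{d'}$, where $d'$ is obtained from $d$ by changing $i$ to $v-e-i$.

Put $u_r=\glf(p^r)p^{-r/2}$, with $u_r=0$ for $r<0$. By \eqref{eq:RS}, the matrix $(\langle f_d,f_{d'}\rangle/\langle f,f\rangle)$ is the tensor product over $p$ of the matrices
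\[
G_p=\Big(\sum_ru_{r-i}u_{r-j}\Big/\sum_ru_r^2\Big)_{0\le i,j\le v-e}.
\]
Let $\mathbf y=(y_0,\dots,y_{v-e})$ be the first column of $G_p^{-1}$. Define $\kappa_{v,0}(f)=y_0$ and $\kappa_{v,1}(f)=w_p(f)y_{v-e}$, and let both be $0$ if $e>v$. Among the $f_d$, only $f_1$ has non-zero coefficients at integers prime to $M$. So for $(mn,M)=1$,
\begin{equation}\label{eq:spec}
\Delta_{M,Q}(m,n)=\sum_f\omega_f\glf(m)\glf(n)\prod_p\kappa_{v_p(M),\one_{p\mid Q}}(f),
\end{equation}
where $f$ runs over the newforms of all levels.

To find $\mathbf y$, write
\[
\sum_jt_jX^j=\Big(\sum_ru_rX^r\Big)^{-1}=1-\glf(p)p^{-1/2}X+\one_{e=0}\,p^{-1}X^2.
\]
Then $\sum_jt_j\sum_ru_{r-i}u_{r-j}=\one_{i=0}$ for all $i\ge0$. Hence $y_j=t_j\sum_ru_r^2$ whenever $v-e$ is at least the degree of this polynomial. For $e=0$ put
\[
\gamma=\frac{\glf(p)\sqrt p}{p+1},\qquad\theta=\frac1{1-\gamma^2},
\]
and put $\theta=0$ for $e>0$. When $e=0$, the relations for $i=0,1,2$ show that the $(0,1)$ entry of $G_p$ is $\gamma$ and that $\sum_ru_r^2=z_p\theta$. Thus
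\[
\mathbf y=\begin{cases}
(1,0,\dots,0)&\text{if }e\ge2\text{ or }e=v,\\
z_p\,(1,\,w_p(f)/p,\,0,\dots,0)&\text{if }e=1,\ v\ge2,\\
z_p\theta\,(1,\,-\glf(p)/\sqrt p,\,1/p,\,0,\dots,0)&\text{if }e=0,\ v\ge2,\\
\theta\,(1,-\gamma)&\text{if }e=0,\ v=1.
\end{cases}
\]
From this list we read off
\begin{align*}
\one_{e=1}&=\kappa_{1,0}-\theta,&w_p\one_{e=1}&=\kappa_{1,1}+\gamma\theta,\\
\one_{e=2}&=\kappa_{2,0}-z_p\kappa_{1,0},&w_p\one_{e=2}&=\kappa_{2,1}-z_p\kappa_{1,0}/p,\\
\one_{e=v}&=\kappa_{v,0}-\kappa_{v-1,0},&w_p\one_{e=v}&=\kappa_{v,1}\qquad(v\ge3).
\end{align*}
For $e=0$ we have $\frac{p+1}p\sum_j(\pm1)^ju_j=1/(1\mp\gamma)$. As $\kappa_{0,0}=\one_{e=0}$, it follows that
\[
\theta=\kappa_{0,0}\frac{p+1}p\sum_{j\text{ even}}u_j,\qquad\gamma\theta=\kappa_{0,0}\frac{p+1}p\sum_{j\text{ odd}}u_j.
\]
Multiply the appropriate identities over $p\mid N$, sum against $\omega_f\glf(m)\glf(n)$ over the newforms of level dividing $N$, and use \eqref{eq:spec}.
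\end{proof}

Let $\Omega=\prod_{p^v\|N}\Omega_p$, where $\Omega_p$ is $(p^2-1)/p$, $(p+1)(p-z_p)$ or $p^{v-2}(p^2-1)$ according as $v=1$, $v=2$ or $v\ge3$. Then $\Omega=N^{1+o(1)}$. Let $\E$ denote expectation over independent random signs $(w_p)_{p\mid N}$, with
\[
\E w_p=-\frac1{p^2-p-1}\ \text{ if }p^2\,\|\,N,\qquad\E w_p=0\ \text{ otherwise}.
\]
From here on, sums over $f$ run over $\hkn$.

\begin{lem}\label{lem:orth}
For $(mn,N)=1$,
\[
\frac1\Omega\sum_f\omega_fw_{Q_0}(f)\glf(m)\glf(n)=\one_{m=n}\E w_{Q_0}+O\big(\sqrt{mn}\,N^{-1+\gep}\big).
\]
The main term is the contribution of the diagonal terms of \eqref{eq:pet}.
\end{lem}

\begin{proof}
A diagonal term requires $Q=h=1$ and $m=n$. The factor of $\sum_M\xi(M,1,1)\nu(M)$ at $p$ is $\Omega_p$ if $p\nmid Q_0$, and $\Omega_p\E w_p$ if $p\mid Q_0$. To bound the error we may take $n=1$, by the Hecke relations. Weil's bound and $J_{k-1}(x)\ll x^{1-\gep}$ show that the other terms of $\Delta_{M,Q}(mh,1)$ total $O(N^\gep(mh)^{(1-\gep)/2})$. Now apply \eqref{eq:xi}.
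\end{proof}

\subsection{The sum over primes}

Let $\DD^\bw$ and $\BB^\bw$ be the functions $\DD$ and $\BB$ for the family $H_k^\bw(N)$, and put
\[
\MM(\bw)=\frac1{2\pi i}\int_{(1/4)}\big(-\DD^\bw(s)+i^kw_N\XX(s)\BB^\bw(s)\big)\tg(s)\,ds.
\]
Moving to $\Re s=\gep$ shows that $\MM(\bw)\ll N^\gep$.

\begin{prop}\label{prop:key}
Assume DRH, and let $Q_0\,\|\,N$ and $1\le L\le N$. Form $\MM$ with the factors for harmonic weights if $L=1$, and with those for equal weights if $L>1$. Then
\[
\frac1\Omega\sum_f\omega_fZ_f(L)w_{Q_0}(f)\PP_f=\E\big[w_{Q_0}\MM(\bw)\big]+O\Big(N^\gep\Big(\frac{\sqrt{LP}}N+\frac{\one_{L>1}}L\Big)\Big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the diagonal.} Apply Lemma \ref{lem:pet} and \eqref{eq:pet} to the first sum in \eqref{eq:three}. Apply Lemma \ref{lem:orth} to the other two, at a cost of $O(LN^{-1+\gep})$. The diagonal terms of the three sums together are
\[
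\E\Big[w_{Q_0}\Big(\sum_{p\nmid N}\sum_{j\ge1}(x_{p^j}-x_{p^{j-1}})\frac{\log p}{p^j}g(p^{2j})+\sum_{p\|N}\sum_{m\ge1}\frac{(-w_p)^m\log p}{p^m}g(p^m)\Big)\Big].
\]
If $L>1$, replace each $x_{p^j}$ by $p^{-j}$, at a cost of $O(N^\gep/L)$. By Mellin inversion we obtain the part of $\E[w_{Q_0}\MM]$ which involves $\DD^\bw$.

What remains is $\Omega^{-1}\sum\xi(M,Q,h)K(M,Q,h)$, where
\begin{equation}\label{eq:K}
K(M,Q,h)=2\pi i^k\nu(M)\sum_c\sum_\ell x_\ell\sum_{(n,N)=1}\frac{\Lambda(n)g(n)}{\sqrt n}\,\frac{S(\overline Qh\ell^2,n;c)}{c\sqrt Q}J_{k-1}\Big(\frac{4\pi\ell\sqrt{hn}}{c\sqrt Q}\Big).
\end{equation}
Here and below $c$ is restricted as in \eqref{eq:pet}.

\emph{Step 2: truncation.} By Weil's bound and $J_{k-1}(x)\ll x^{3/4}$, a given pair $(c,h)$ contributes $\ll N^{O(1)}h^{-1/8}c^{-5/4+\gep}$ to $\xi K$. So we may assume that $c,h\le N^C$ for a large constant $C$. There are then $O(N^\gep)$ triples $(M,Q,h)$. By \eqref{eq:xi}, an error $O(N^\gep\sqrt{hLP})$ in $K$ is acceptable. We shall repeatedly use
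\[
\nu(M)\sum_{c\le N^C}\frac1c\ll N^\gep Q.
\]
For each $c$ there are $O(N^\gep)$ prime powers $n\le P$ with $(n,c)>1$. By $|S|\le c$ and $J_{k-1}(x)\ll x$, they contribute $O(N^\gep L\sqrt h)$ to $K$. This is acceptable, since $L\le P$.

\emph{Step 3: Dirichlet characters.} Put $\tau_\chi(m)=\sum_{x\bmod c}\overline\chi(x)e^{2\pi imx/c}$. For $(n,c)=1$,
\begin{equation}\label{eq:chars}
S(m,n;c)=\frac1{\varphi(c)}\sum_{\chi\bmod c}\tau_\chi(1)\tau_\chi(m)\chi(n).
\end{equation}
Let $\chi$ be induced by the primitive character $\chi^*$ modulo $q$, and write $c=qr$. Then $\tau_\chi(1)=0$ unless $r$ is square-free and prime to $q$. In that case
\begin{equation}\label{eq:gauss}
\tau_\chi(1)\tau_\chi(m)=\upsilon_\chi\,q\,\chi^*(m)\,\fr_r(m),\qquad\fr_r(m)=\sum_{d\mid(r,m)}d\mu(r/d),
\end{equation}
where $|\upsilon_\chi|=1$. In particular $|\tau_\chi(1)\tau_\chi(m)|\le c$. We also use the absolutely convergent integral
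\[
J_{k-1}(x)=\frac1{2\pi i}\int_{(a)}\frac{\Gamma(\frac{k-1}2-u)}{\Gamma(\frac{k+1}2+u)}\Big(\frac x2\Big)^{2u}du\qquad(0<a<1/2),
\]
in which the gamma quotient is $\ll_a(1+|u|)^{-1-2a}$.

The sums over $n$ and $\ell$ now separate. By Mellin inversion and DRH,
\begin{equation}\label{eq:psi}
\sum_{(n,N)=1}\Lambda(n)\chi(n)n^{u-1/2}g(n)=\one_{\chi=\chi_0}\,\tg(u+\tfrac12)+O\big(N^\gep P^a\log(2+|u|)\big).
\end{equation}
The sum over $\ell$ is
\[
\Theta=\sum_\ell x_\ell\,\ell^{2u}\,\tau_\chi(1)\tau_\chi(\overline Qh\ell^2).
\]
Trivially $\Theta\ll N^\gep cL^{2a}$. If $\chi^2\ne\chi_0$ and $a>1/4$, then
\[
\Theta\ll(N(1+|u|))^\gep\,cL^{2a-1/2}.
\]
To see this, insert \eqref{eq:gauss}. Since $d$ is square-free, $d\mid h\ell^2$ means that $d/(d,h)$ divides $\ell$. For each $d$ we have a smooth sum of the non-principal character $\chi^{*2}(\ell)\one_{(\ell,N)=1}$. Write it as a Mellin integral, move to the critical line, and use the Lindel\"of bound, which follows from DRH.

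We now bound the effect of the error in \eqref{eq:psi}, choosing $a$ according to $\chi$. For $\chi^2\ne\chi_0$ take $a=1/2-\gep$. The contribution to $K$ is
\[
\ll N^\gep\nu(M)\sum_{c\le N^C}\frac1{c\sqrt Q}\cdot\frac{\sqrt h}{c\sqrt Q}\cdot c\sqrt{LP}\ll N^\gep\sqrt{hLP}.
\]
For the $O(c^\gep)$ characters with $\chi^2=\chi_0$ take $a=\gep$. They contribute
\[
\ll N^\gep\nu(M)\sum_{c\le N^C}\frac1{c\sqrt Q}\ll N^\gep\sqrt Q\le N^\gep\sqrt P.
\]

\emph{Step 4: the main term.} In the contribution of $\tg(u+\frac12)$, put $s=u+\frac12$ and move to $\Re s=3/4$. There a pair $(c,h)$ contributes $\ll N^{O(1)}h^{-1/4}c^{-3/2}$, so the truncation can be undone. We obtain
\[
\frac{i^k}{2\pi i}\int_{(3/4)}\XX(s)\,\mathcal C(s)\,\tg(s)\,ds,
\]
where
\[
\mathcal C(s)=\frac1\Omega\sum_{M,Q,h}\xi(M,Q,h)\nu(M)\Big(\frac NQ\Big)^s\sum_\ell x_\ell(h\ell^2)^{s-1/2}\sum_c\frac{\mu(c)\fr_c(h\ell^2)}{\varphi(c)c^{2s}}.
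\]
For $\Re s\ge\gep$ the sum over $c$ converges absolutely and is $\ll(h\ell)^\gep$. Move to $\Re s=\gep$. If $L>1$, replace $U$ by $1$, at a cost of $O(N^\gep/L)$. Now $\mathcal C(s)$ is an Euler product. Put
\[
e_0=1+\frac{p^{-2s}}{p-1},\qquad e_j=p^{j(s-1/2)}(1-p^{-2s})\quad(j\ge1).
\]
Then
\begin{equation}\label{eq:evenodd}
\sum_{j\text{ even}}\frac{e_j}{p^{j/2}}=\frac{1-p^{-2}}{1-p^{2s-2}}+\frac{p^{-2s}}{p-1},\qquad\sum_{j\text{ odd}}\frac{e_j}{p^{j/2}}=\frac{p^{s-1}-p^{-s-1}}{1-p^{2s-2}}.
\end{equation}
The factor of $\mathcal C$ at $p\nmid N$ is $e_0$ if $L=1$, and the first sum in \eqref{eq:evenodd} if $L>1$. In both cases it is $\BB_p(s)$.

At $p^v\,\|\,N$ the triples take the values
\[
[p^v,p^v,1]\mapsto\nu(p^v),\qquad[p,1,1]\mapsto\frac{p+1}{p-1}p^{(v-2)s},\qquad[1,1,p^j]\mapsto p^{vs}e_j.
\]
Also $[p^i,1,1]\mapsto0$ for $i\ge2$, because of the factor $\mu(c)$. Insert these values in the table defining $\xi$, and divide by $\Omega_p$. The factor of $\mathcal C$ at $p$ is $p/(p-1)$ times the following.
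\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
&v=1&v=2&v\ge3\\ \hline
p\mid Q_0&\dfrac{1-p^{-2}}{1-p^{2s-2}}&1&1\\
p\nmid Q_0&\dfrac{p^{-1-s}-p^{-1+s}}{1-p^{2s-2}}&-\dfrac1{p^2-p-1}&0
\end{array}
\]
So this factor is $\E[\BB_p^\bw]$ if $p\mid Q_0$, and $\E[w_p\BB_p^\bw]$ if $p\nmid Q_0$. Hence $\mathcal C=\E[w_{Q_0}w_N\BB^\bw]$, as required.
\end{proof}

\subsection{Results}\label{sec:results}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The family $\F$ is cut out by a set $\Sigma$ of sign vectors, which has probability $\gg N^{-\gep}$. The indicator of $\Sigma$ is a combination of the $O(N^\gep)$ functions $w_{Q_0}$, with coefficients at most $1$ in absolute value. Use Proposition \ref{prop:key} with $L=1$ for the numerator of the average, and Lemma \ref{lem:orth} for the denominator. This gives
\[
\langle\PP_f\rangle_\F=\E[\MM\mid\Sigma]+O(N^{\sigma/2-1+\gep}).
\]
For $H_k^\bw(N)$ this is the claim.

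For the other families the indicator of $\Sigma$ is proportional to $1+\eta i^kw_N$. Take $\Re s=\gep$. For $p^v\,\|\,N$, each of $\E w_p$, $\E[w_p\DD_p^\bw]$ and $\E[w_p\BB_p^\bw]$ is $O(p^{-v+\gep})$. So each of $\E w_N$, $\E[w_N\DD^\bw]$ and $\E[w_N\BB^\bw]$ is $O(N^{-1+\gep})$. Therefore
\[
\E[\MM\mid\Sigma]=\frac1{2\pi i}\int_{(1/4)}\big(-\E\DD^\bw+\eta\,\XX\,\E\BB^\bw\big)\tg\,ds+O(N^{-1+\gep}).
\]
Finally $\E\DD^\bw=\DD$ and $\E\BB^\bw=\BB$, since the fourth row of the table in the introduction is the average of the third.
\end{proof}

\section{Removing the harmonic weights}\label{sec:equal}

By \eqref{eq:const} and Proposition \ref{prop:key}, it remains to bound $\sum_f|\PP_f|\,|Z_f-Z_f(L)|$.

\subsection{Mean values of the prime sum}

The large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{DI}, with $\omega_f\gg N^{-\gep}$, gives
\begin{equation}\label{eq:LS}
\sum_f\Big|\sum_{n\le Y}a_n\glf(n)\Big|^2\ll(NY)^\gep(N+Y)\sum_n|a_n|^2.
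\end{equation}
By a \emph{polynomial of length} $Y\le N^{O(1)}$ we mean an expression
\[
F(f)=\sum_{d^2n\le Y}\frac{a(d,n)\glf(n)}{d\sqrt n},
\]
where $a(d,n)\ll N^\gep$ does not depend on $f$. By the Hecke relations, a product of boundedly many polynomials is a polynomial, and the lengths multiply. By \eqref{eq:LS} and Minkowski's inequality,
\begin{equation}\label{eq:second}
\sum_f|F(f)|^2\ll N^\gep(N+Y).
\end{equation}
With the approximate functional equation \cite[Theorem 5.3]{IK}, this gives
\begin{equation}\label{eq:fourth}
\sum_f|L(\tfrac12+it,f)|^4\ll N^{1+\gep}\qquad(|t|\le N^\gep).
\end{equation}

\begin{lem}\label{lem:holder}
For any complex numbers $T_f$,
\[
\sum_f|\PP_fT_f|\ll N^{1+\gep}\max_f|T_f|+N^\gep P^{1/2}\Big(\sum_f|T_f|^6\Big)^{1/6}.
\]
\end{lem}

\begin{proof}
The primes dividing $N$ contribute $O(N^\gep)$ to $\PP_f$, and may be dropped. Write $\mathcal L=L^{(N)}(s,f)$. The coefficients of $1/\mathcal L$ are supported on the integers $d^2n$ with $dn$ square-free and prime to $N$, where they equal $\mu(n)\glf(n)$. Let $G$ be the truncation of this series at $N^{1/5}$. In Heath-Brown's identity
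\[
\frac{\mathcal L'}{\mathcal L}=\sum_{j=1}^{10}(-1)^{j-1}\binom{10}j\mathcal L'\mathcal L^{j-1}G^j+\frac{\mathcal L'}{\mathcal L}(1-\mathcal LG)^{10},
\]
the last term has no coefficients below $N^2$.

Apply a smooth dyadic partition of unity to each variable. Separate the variables by $g(n)=\frac1{2\pi}\int\tg(it)n^{-it}dt$, where the range $|t|>N^\gep$ is negligible. It then suffices to prove the lemma with $\PP_f$ replaced by a product $\Pi=\prod_{i\in I}F_i$ of at most $20$ polynomials, whose lengths $Y_i\ge1$ satisfy $\prod Y_i\ll P$. Each $F_i$ either has length at most $N^{1/5}$, or is a smooth dyadic piece of $\mathcal L$ or $\mathcal L'$. In both cases
\[
\sum_f|F_i|^4\ll N^{1+\gep}.
\]
This follows from \eqref{eq:second} in the first case, and from Mellin inversion and \eqref{eq:fourth} in the second.

Call $W\subset I$ \emph{light} if $|W|\le2$ or $\prod_{i\in W}Y_i\le N$, and \emph{heavy} otherwise. For light $W$ we have $\sum_f\prod_{i\in W}|F_i|^2\ll N^{1+\gep}$. If some set and its complement are both light, then Cauchy--Schwarz gives $\sum_f|\Pi|\ll N^{1+\gep}$, and we are done.

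Suppose then that the complement of every light set is heavy. We claim that for any $r_i\ge0$ with sum $1$, some heavy set has $r$-mass at most $3/5$. Order the $r_i$ decreasingly, and let $W$ be the shortest initial segment of mass at least $2/5$. If $|W|\le2$, its complement is the required set. Otherwise the two largest $r_i$ have sum less than $2/5$, so the last element of $W$ has mass less than $1/5$. Then $W$ and its complement both have mass at most $3/5$, and one of them is heavy. This proves the claim.

Put $v_i=|F_i(f)|^2/(Y_iN^\gep)$. By Deligne's bound, $v_i\le1$ for large $N$. Taking $r_i$ proportional to $-\log v_i$ in the claim gives
\[
\Big(\prod_{i\in I}v_i\Big)^{3/5}\le\sum_{W\text{ heavy}}\ \prod_{i\in W}v_i.
\]
(This is trivial if the left side is $0$ or $1$.) By \eqref{eq:second}, the sum of the right side over $f$ is $O(N^\gep)$. Hence $\sum_f|\Pi|^{6/5}\ll N^\gep P^{3/5}$, and H\"older's inequality completes the proof.
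\end{proof}

\subsection{The adjoint $L$-functions}

We use the following standard facts.
\begin{enumerate}
\item[(a)] If $f$ has no complex multiplication (CM), then $\pi_f=\Ad f$ is cuspidal on ${\rm GL}(3)$ \cite{GJ}. If $f$ has CM by $K$, then $L(s,\Ad f)=L(s,\chi_K)L(s,\pi_f)$, with $\pi_f$ cuspidal on ${\rm GL}(2)$ of central character $\chi_K$. In both cases $\pi_f$ has conductor $N^{O(1)}$.
\item[(b)] The map $f\mapsto\pi_f$ has fibers of size $O(N^\gep)$ on $\hkn$. Indeed, $\Ad f$ determines $f$ up to a twist \cite[Theorem 4.1.2]{Ra}. The twisting character must have trivial square and be unramified outside $N$.
\item[(c)] There are $O(N^{1/2+\gep})$ forms with CM in $\hkn$. Indeed, there are $O(N^\gep)$ choices for the discriminant $D$ of $K$ and the conductor of the Hecke character. Two characters with the same data differ by a ring class character of some conductor $c$ with $|D|c^2\le N$. The class number of the corresponding order is $O(N^{1/2+\gep})$.
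\item[(d)] For $f,f'\in\hkn$, the conductor of $\Ad f\times\Ad f'$ is at most $N^6$. At $p\,\|\,N$ its Weil--Deligne representation is ${\rm sp}(5)\oplus{\rm sp}(3)\oplus{\rm sp}(1)$, of exponent $4+2+0=6$. Let $p^v\,\|\,N$ with $v\ge2$. The representations attached to $f$ and $f'$ have trivial determinant and Swan conductor $v-2$, so all their breaks equal $v/2-1$. The nine-dimensional representation has no larger break, so its exponent is at most $9v/2$.
\end{enumerate}

Let $\widetilde U$ be the Mellin transform of $U$. For $0<a<1/2$ we have
\begin{equation}\label{eq:tail}
Z_f(L)-Z_f=\frac1{2\pi i}\int_{(-a)}\mathcal Z_f(1+u)\widetilde U(u)L^u\,du.
\end{equation}

\begin{lem}\label{lem:pointwise}
Assume DRH. There is an absolute $a>0$ such that all but $O(N^{1/20})$ forms $f\in\hkn$ satisfy $Z_f-Z_f(L)\ll N^\gep L^{-a}$ for all $L\ge1$.
\end{lem}

\begin{proof}
Consider the cuspidal representations of ${\rm GL}(n)$ over $\mathbb Q$ with analytic conductor at most $Y$. By \cite[Theorem 1.2]{TZ}, their $L$-functions have in total $\ll_n(YT)^{c_n(1-\beta)}$ zeros with $\Re s>\beta$ and $|\Im s|\le T$, where $c_n$ depends only on $n$. By (a), (b) and DRH there is therefore a small absolute $a>0$ with the following property. For all but $O(N^{1/20})$ forms, $L(s,\Ad f)$ has no zero with $\Re s>1-2a$ and $|\Im s|\le N$.

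For these forms, the Borel--Carath\'eodory and three circles theorems give $\mathcal Z_f(s)\ll N^\gep$ for $\Re s=1-a$ and $|\Im s|\le N/2$. Insert this in \eqref{eq:tail}. The rest of the line is negligible, by the convexity bound and the decay of $\widetilde U$.
\end{proof}

\begin{lem}\label{lem:sixth}
We have $\sum_f|Z_f-Z_f(N^{1/5})|^6\ll N^{3/5+\gep}$.
\end{lem}

\begin{proof}
Each summand is $O(N^\gep)$. By (c) we may restrict to forms without CM, and we write $\sum'$ for sums over these. We first show that
\begin{equation}\label{eq:DK}
\sideset{}{'}\sum_f\Big|\sum_{\substack{n\le X\\(n,N)=1}}a_n\glf(n^2)\Big|^2\ll(NX)^\gep\big(X+N^{5/2}X^{1/2}\big)\sum_n|a_n|^2.
\end{equation}
By duality it suffices to bound the absolute row sums of the matrix with entries
\[
\sum_{(n,N)=1}\glf(n^2)\lambda_{f'}(n^2)e^{-n/X}.
\]
Every entry is $O(X^{1+\gep})$. The associated Dirichlet series is $L(s,\Ad f\times\Ad f')$ times an Euler product which, by Deligne's bound, converges absolutely and is $O(N^\gep)$ for $\Re s\ge1/2+\gep$. If $\Ad f\not\cong\Ad f'$, this $L$-function is entire. The convexity bound and (d) then show that the entry is $\ll(NX)^\gep N^{3/2}X^{1/2}$. With (b), this proves \eqref{eq:DK}.

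By \eqref{eq:tail} and convexity, $Z_f-Z_f(L)\ll1/N$ once $L\ge N^C$, for a large constant $C$. So it suffices to treat $O(\log N)$ dyadic pieces
\[
E_f=Z_f(2L)-Z_f(L),\qquad L=N^\lambda,\quad1/5\le\lambda\le C.
\]
Put $\fm_j=\sum_f'|E_f|^{2j}$. We must show that $\fm_3\ll N^{3/5+\gep}$.

Fix $j$ and let $X=(4L)^j$. By the Hecke relations, $\glf(\ell_1^2)\cdots\glf(\ell_j^2)$ is a sum of $O(N^\gep)$ terms $\glf(n^2)$ with $nd=\ell_1\cdots\ell_j$, where every prime factor of $d$ divides $nd$ at least twice. Thus $d$ is a divisor of $n$ times a square-full number. For given $n$ there are $\ll N^\gep(X/n)^{1/2}$ such $d\le X/n$. Hence
\[
E_f^j=\sum_{\substack{n\le X\\(n,N)=1}}a_n\glf(n^2),\qquad a_n\ll\frac{N^\gep}{\sqrt{nX}},\qquad\sum_n|a_n|^2\ll\frac{N^\gep}X.
\]
Now \eqref{eq:LS} with $Y=X^2$, and \eqref{eq:DK}, give
\[
\fm_j\ll N^{\max(1-j\lambda,\,j\lambda)+\gep}\quad\text{for all }j,\qquad\fm_j\ll N^\gep\quad\text{if }j\lambda\ge5.
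\]
We combine these using $E_f\ll N^\gep$ and H\"older's inequality.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{range of }\lambda&\text{bound for }\fm_3&\text{exponent of }N\\ \hline
{}[1/5,\,3/10]&N^\gep\fm_2&3/5\\
{}[3/10,\,8/25]&\fm_2^{14/15}\fm_{17}^{1/15}&224/375\\
{}[8/25,\,17/25]&\fm_1^{7/8}\fm_{17}^{1/8}&119/200\\
{}[17/25,\,4/5]&\fm_1^{5/7}\fm_8^{2/7}&4/7\\
{}[4/5,\,C]&\fm_0^{4/7}\fm_7^{3/7}&4/7
\end{array}
\]
All five exponents are at most $3/5$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Take $L=N^{1/5}$ in (ii), and $L=N^{1-\sigma/2}$ in (iii). In both cases the error in Proposition \ref{prop:key} is $O(N^{-\delta})$ for some $\delta>0$. Put $T_f=Z_f-Z_f(L)$, so that $T_f\ll N^\gep$. We claim that, after decreasing $\delta$,
\begin{equation}\label{eq:remove}
\sum_f(1+|\PP_f|)\,|T_f|\ll N^{1-\delta}.
\end{equation}
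The bound for $\sum_f|T_f|$ follows from Lemma \ref{lem:pointwise}. This settles the claim in case (iii), because the Riemann Hypothesis for $L(s,f)$ gives $\PP_f\ll N^\gep$.

In case (ii), the trivial bound $\PP_f\ll P^{1/2}\le N^{9/10}$ shows that the exceptional forms of Lemma \ref{lem:pointwise} contribute $O(N^{19/20+\gep})$. For the other forms we use Lemma \ref{lem:holder}, with $T_f$ replaced by $0$ on the exceptional set. By Lemmas \ref{lem:pointwise} and \ref{lem:sixth}, they contribute
\[
\ll N^{1-a/5+\gep}+N^{\sigma/2+1/10+\gep}.
\]
Since $\sigma<9/5$, this proves \eqref{eq:remove}.

By \eqref{eq:const}, the average with equal weights is the average with weights $\omega_fZ_f$. By \eqref{eq:remove} we may replace $Z_f$ by $Z_f(L)$ in its numerator and denominator. Proposition \ref{prop:key} evaluates the numerator. For the denominator, Lemma \ref{lem:orth} gives
\[
\frac1\Omega\sum_f\omega_fZ_f(L)w_{Q_0}(f)=\E w_{Q_0}+O(LN^{-1+\gep}).
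\]
We conclude exactly as in \S\ref{sec:results}.
\end{proof}

\appendix

\section{Evaluation of $S(\F)$ without DRH}\label{app}

We prove the last bound in Theorem \ref{thm:main}. Here $Q_0=L=1$, so every triple has $Q=1$. Steps 1 and 2 of Proposition \ref{prop:key} do not use DRH, and Step 1 gives the whole main term. It therefore suffices to show that the terms of \eqref{eq:K} with $c\le N^C$ and $(n,c)=1$ total $O(N^\gep\sqrt h\,P^{11/20})$. The condition $(n,N)=1$ may be dropped, by the trivial estimate of Step 2.

Choi and Kumchev \cite[Theorem 1.1]{CK} proved that for $Y,T\ge2$,
\begin{equation}\label{eq:CK}
\sum_{\chi\bmod c}\int_{-T}^T\Big|\sum_{Y<n\le2Y}\Lambda(n)\chi(n)n^{-it}\Big|\,dt\ll\big(Y+cTY^{11/20}\big)\log^{O(1)}(cTY).
\end{equation}
For bounded $Y$ this is trivial. Split the sum over $n$ by smooth weights $V(n/Y)$, with $V$ supported in $[1/2,2]$ and $1\le Y\le2P$. Put $y=4\pi\sqrt{hY}/c$. Then
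\[
\int_0^\infty V(x)g(Yx)J_{k-1}(y\sqrt x)\,x^{-3/2+it}\,dx\ll\frac y{1+y^2+t^2}.
\]
For $y\le1$ this follows from two integrations by parts. For $y\ge1$, write $J_{k-1}(x)=x^{-1/2}\Re(W(x)e^{ix})$ with $x^jW^{(j)}(x)\ll_j1$. Then use the second derivative test in the variable $\log x$ if $|t|\le10y$, and integrate by parts twice otherwise.

By Mellin inversion, \eqref{eq:chars}, \eqref{eq:gauss} and \eqref{eq:CK}, each $Y$ contributes
\[
\ll N^\gep M\sum_{\substack{c\le N^C\\M\mid c}}\Big(\frac{\sqrt Y}c\cdot\frac y{1+y^2}+yY^{1/20}\Big)\ll N^\gep\big(\sqrt Y+\sqrt h\,Y^{11/20}\big)
\]
to \eqref{eq:K}. Summing over dyadic $Y$ completes the proof. \qed

\end{document}
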